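# A Paley–Wiener theorem for holomorphic symmetry breaking transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Pevzner inverted the Rankin–Cohen and Juhl transforms on weighted Bergman spaces. We prove that inversion holds for every holomorphic function and for every complex parameter at which the transform is injective, and we determine the image. Both results follow from a theorem on an arbitrary totally geodesic complex submanifold $D'$ of a bounded symmetric domain $D$. The symmetry breaking transform is an isomorphism from holomorphic sections on $D$ onto holomorphic sections on the Kobayashi unit ball bundle in the normal bundle of $D'$. We also find the exact region of convergence of the Rankin–Cohen expansion on a convex plane domain.

## 1. Known results

Let $\mathbb N=\{0,1,\dots\}$, let $\Pi$ be the upper half-plane, and put $\Lambda=\lambda'+\lambda''$. Define
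$$\mathcal{RC}_\ell f(z)=\sum_{j=0}^\ell(-1)^j\frac{(\lambda'+\ell-j)_j(\lambda''+j)_{\ell-j}}{j!\,(\ell-j)!}\,\partial_1^{\ell-j}\partial_2^jf(z,z),$$
$$S_\ell f(\zeta_1,\zeta_2)=\frac{(\Lambda+2\ell-1)\Gamma(\Lambda+\ell-1)}{\Gamma(\lambda'+\ell)\Gamma(\lambda''+\ell)}(\zeta_1-\zeta_2)^\ell\int_0^1\mathcal{RC}_\ell f\big(\eta\zeta_1+(1-\eta)\zeta_2\big)\,\eta^{\lambda'+\ell-1}(1-\eta)^{\lambda''+\ell-1}d\eta .$$
The integral divided by the two Gamma factors is entire in $(\lambda',\lambda'')$. Thus $S_\ell$ is defined whenever $\Lambda\notin-\mathbb N$.

- Kobayashi and Pevzner [KP20, Theorems 2.5, 2.7] proved $f=\sum_\ell S_\ell f$ and a Parseval formula, for real $\lambda',\lambda''>1$ and $f$ in the weighted Bergman space of $\Pi\times\Pi$. They did the same for the Juhl transform with $\lambda>n-1$ (Theorem 3.2). They also gave an abstract version for scalar holomorphic discrete series and symmetric pairs of holomorphic type (Theorem 4.4).
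- Nakahama determined the Parseval formula for these symmetric pairs [N23]. He also constructed individual holographic operators, including vector-valued ones, and extended each of them to all holomorphic functions [N19, N26]. For positive parameters, [N26, §1] records the decomposition of $\mathcal O(\Pi\times\Pi)$ without describing the completion of the direct sum.
- The algebraic decomposition for $\mathfrak{sl}_2$ at complex parameters is treated in [LP] and, at singular parameters, in [M].
- For $\lambda'=\lambda''=1$, Kobayashi and Pevzner [KP23] showed that $f\mapsto\sum_\ell t^\ell\mathcal{RC}_\ell f(z)/\ell!$ injects $\mathcal O(\Pi\times\Pi)$ into $\mathcal O(\{2|t|<\operatorname{Im}z\})$. They also inverted each individual component on convex domains.
- Related series for lattice-invariant functions on products of discs or balls appear in [A, LS].

To my knowledge, the image of the full transform on all holomorphic functions had not been determined, and its inversion on that space had not been proved for nonunitary parameters.

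## 2. New results

### Setting

Let $Z$ be a positive Hermitian Jordan triple system with spectral norm $|\cdot|$. Its open unit ball $D$ is an arbitrary bounded symmetric domain. Let $Z_1,\dots,Z_s$ be the simple factors, with generic norms $h_i$ and genera $p_i$. For $\lambda\in\mathbb C^s$ write $h^\lambda=\prod h_i^{\lambda_i}$.

Let $G$ be the connected cover of $\operatorname{Aut}(D)_0$ lying in the simply connected complexification. Let $K$ be the stabilizer of $0$, and let $\kappa(g,z)\in K_{\mathbb C}$ be the canonical automorphy factor, which acts on $Z$ as $g'(z)$. Fix an irreducible unitary representation $(\tau,V)$ of $K$. The universal cover of $G$ acts on $\mathcal O(D,V)$ by
$$\pi(g^{-1})f(z)=j_\lambda(g,z)\,\tau(\kappa(g,z))^{-1}f(gz),\qquad j_\lambda(g,z)=\prod_i\det\big(g'(z)|_{Z_i}\big)^{\lambda_i/p_i}.$$

Let $B(z,w)\in K_{\mathbb C}$ be the canonical kernel, which acts on $Z$ as the Bergman operator. The entries of $\tau(B)^{\pm1}$ are polynomials in $(z,\bar w)$ divided by powers of $\det B=\prod h_i^{p_i}$. We assume that **$\tau(B(z,w))^{-1}$ is a polynomial**. This is automatic for trivial $\tau$. In general it is achieved, without changing $\pi$, by twisting $\tau$ by a power of $\det_Z$ and shifting $\lambda$.

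Let $Z'\subset Z$ be any subtriple and put $D'=D\cap Z'$. Up to automorphisms, these are all the complete connected totally geodesic complex submanifolds of $D$. Let $G'$ be the identity component of the stabilizer of $D'$, and $K'=K\cap G'$. We do not assume that $(G,G')$ is symmetric. "Equivariant" refers to the universal cover of $G'$.

Put $Y=Z'^\perp$, with orthogonal projection $q:Z\to Y$. The normal bundle of $D'$ is $D'\times Y$, with action $g(x,y)=(gx,\kappa(g,x)y)$. On $V$-valued functions on it put
$$\hat\pi(g^{-1})F(x,y)=j_\lambda(g,x)\,\tau(\kappa(g,x))^{-1}F(g(x,y)).$$
If $k_D$ is the infinitesimal Kobayashi metric, so that $k_D(0;v)=|v|$, define
$$|y|_x=\min_{a\in Z'}k_D(x;y+a),\qquad \mathcal N_r=\{(x,y):|y|_x<r\},\qquad \mathcal N=\mathcal N_1 .$$
For $0<r\le1$, let $D_r=G'\cdot(rD)$. This is the tube of Kobayashi radius $\operatorname{artanh}r$ about $D'$.

Let $\mathcal P_m$ be the space of $V$-valued homogeneous polynomials of degree $m$ on $Z=Z'\oplus Y$. Let $\mathcal W_k\subset\mathcal P_k$ consist of those depending only on $y$. We regard $\mathcal O(D',\mathcal W_k)$ as the space of functions $F(x,y)$ homogeneous of degree $k$ in $y$. If $f$ vanishes to order at least $k$ on $D'$, then $\operatorname{gr}_kf\in\mathcal O(D',\mathcal W_k)$ denotes its Taylor term of degree $k$ in $y$.

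Let $h'_j,p'_j$ be the generic norms and genera of the simple factors of $Z'$. The spectral decomposition gives
$$h(w,w)^\lambda=\prod_jh_j'(w,w)^{\nu_j(\lambda)}\quad(w\in D'),\qquad \nu_j(\lambda)=\sum_in_{ij}\lambda_i .$$
Here $n_{ij}$ is the rank of the $Z_i$-component of a primitive tripotent of the $j$-th factor. In particular $\nu_j(\mathbf 1)>0$, where $\mathbf 1=(1,\dots,1)$. Put
$$\mathcal U=\{\lambda:\operatorname{Re}\nu_j(\lambda)>p_j'-1\text{ for all }j\}.$$
We write $\|\cdot\|_U$ for the supremum norm on $U$.

### The main theorem

**Theorem 1.**

**(a)** For $\lambda\in\mathcal U$ there is a unique continuous equivariant map $R_{\lambda,k}:\mathcal O(D,V)\to\mathcal O(D',\mathcal W_k)$ that equals $\operatorname{gr}_k$ on functions vanishing to order at least $k$ on $D'$. It is a differential operator with constant coefficients, and it extends meromorphically to $\lambda\in\mathbb C^s$. The union $\Sigma$ of the polar sets of these operators consists of some of the hyperplanes $\nu_j(\lambda)=c$ with $c\in p_j'-1-\frac12\mathbb N$.

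**(b) Image.** For every $\lambda\notin\Sigma$, the transform $R_\lambda=\sum_kR_{\lambda,k}$ is an equivariant isomorphism of Fréchet spaces
$$R_\lambda:\mathcal O(D,V)\xrightarrow{\ \sim\ }\mathcal O(\mathcal N,V).$$
There are constants $C,N$, locally uniform in $\lambda\notin\Sigma$, such that
$$C^{-1}(1+m)^{-N}\|f\|_D\le\|R_\lambda f\|_{\mathcal N}\le C(1+m)^N\|f\|_D\qquad(f\in\mathcal P_m).\tag{1}$$

**(c) Inversion.** The inverse $\Psi_\lambda$ is obtained from the explicit integral (7) below by analytic continuation in $\lambda$ and continuity in $F$. For $\lambda\notin\Sigma$ and every $f\in\mathcal O(D,V)$,
$$f=\sum_k\Psi_\lambda R_{\lambda,k}f .$$
The series converges absolutely, at a geometric rate on each compact set.

**(d) Tubes.** For $\lambda\notin\Sigma$ and $0<r\le1$, the transform is an isomorphism $\mathcal O(D_r,V)\to\mathcal O(\mathcal N_r,V)$, and the inversion formula holds on $D_r$.

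**(e) Singular parameters.** For every $\lambda\in\mathbb C^s$, the formula in (c) holds if the $k$-th term is read as the constant term at $t=0$ of $\Psi_{\lambda+t\mathbf 1}R_{\lambda+t\mathbf 1,k}f$.

Part (a) mainly fixes a normalization. The new content is (b)–(e). For a nonsymmetric example, take the diagonal in $\Pi^n$. Then $|y|_x$ is the radius of the smallest disc containing $y_1,\dots,y_n$, divided by $2\operatorname{Im}x$.

For the two transforms of [KP20] we obtain the optimal parameter ranges.

**Theorem 2 (Rankin–Cohen).** Let $\lambda',\lambda''\in\mathbb C$ with $\Lambda\notin-\mathbb N$, and let $\Delta$ be a disc or half-plane. Every $f\in\mathcal O(\Delta\times\Delta)$ satisfies $f=\sum_\ell S_\ell f$, absolutely and locally uniformly. The map $f\mapsto\sum_\ell t^\ell\mathcal{RC}_\ell f(z)/\ell!$ is an isomorphism
$$\mathcal O(\Pi\times\Pi)\xrightarrow{\ \sim\ }\mathcal O(\{|t|<\operatorname{Im}z\}).$$
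If $\Lambda\in-\mathbb N$, the transform $(\mathcal{RC}_\ell)_\ell$ is not injective.

Thus the exact radius is twice the one obtained in [KP23].

For $n\ge3$, let $\mathcal T_n$ be the tube over the forward light cone in $\mathbb R^{1,n-1}$. Write $\zeta=(\zeta',\zeta_n)$. Let $Q'$ be the Lorentz form in $n-1$ variables, and put $\Box=Q'(\partial_{\zeta'})$ and $\alpha=\lambda-\frac{n-1}2$. The Juhl operators are
$$\mathcal J_\ell f=\sum_{2k\le\ell}\frac{(-1)^k2^{\ell-2k}(\alpha)_{\ell-k}}{k!\,(\ell-2k)!}\,\Box^k\partial_n^{\ell-2k}f\Big|_{\zeta_n=0}.$$

**Theorem 3 (Juhl).** If $\alpha\in\mathbb C\setminus(-\mathbb N)$, then $f\mapsto\sum_\ell t^\ell\mathcal J_\ell f/\ell!$ is an isomorphism
$$\mathcal O(\mathcal T_n)\xrightarrow{\ \sim\ }\mathcal O\big(\{(\zeta',t)\in\mathcal T_{n-1}\times\mathbb C:\ |t|^2<Q'(\operatorname{Im}\zeta')\}\big).$$
Every $f$ is the absolutely and locally uniformly convergent sum of functions $f_\ell\in\mathcal O(\mathcal T_n)$ whose Taylor series in $\zeta_n$ are
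$$\frac{\zeta_n^\ell}{2^\ell(\alpha)_\ell}\sum_{j\ge0}\frac{(\zeta_n^2\Box/4)^j}{j!\,(\alpha+\ell+1)_j}\,\mathcal J_\ell f.\tag{2}$$
If $\alpha\in-\mathbb N$, the transform is not injective.

The round shape of $\Delta$ in Theorem 2 is essential.

**Theorem 4.** Let $\Omega\subset\mathbb C$ be open and convex, and let $\lambda',\lambda'',\Lambda\notin-\mathbb N$. The series $\sum_\ell S_\ell f(\zeta_1,\zeta_2)$ converges for every $f\in\mathcal O(\Omega\times\Omega)$ if and only if $\zeta_1,\zeta_2$ lie in a common open disc contained in $\Omega$. In that case its sum is $f(\zeta_1,\zeta_2)$.

**Method.** We write both $R_\lambda$ and its inverse as averages over $D'$. On $\mathcal P_m$ the integrands turn out to be polynomials in $w\in D'$, of degree $O(m)$ and size $m^{O(1)}$, multiplied by $h(w,w)^\lambda$. Bernstein's functional equation and Markov's inequality then give (1) for complex $\lambda$.

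The filtration by normal order is due to Jakobsen and Vergne [JV]. The averaging is the usual Schur orthogonality construction. On each component, the kernel in (7) is that of [N19].

## 3. Preliminaries

For $w\in D$, put $b_w=B(w,w)^{1/2}$ and let $g_w$ be the transvection taking $0$ to $w$. Write $z^w$ for the quasi-inverse and $Q$ for the quadratic operator of $Z$. We use the following standard identities [L, S]:
$$g_wz=w+b_wz^{-w},\qquad\kappa(g_w,z)=b_wB(z,-w)^{-1},\qquad g_w^{-1}=g_{-w},$$
$$B(b_wz,-w)=b_wB(z,-\tilde w)b_w^{-1},\qquad(b_wz)^{-w}=b_wz^{-\tilde w},\qquad\tilde w:=b_ww=w-Q(w)w.\tag{3}$$
For $x,w\in D'$, the elements $b_w$ and $B(x,w)$ lie in $K'_{\mathbb C}$, which preserves $Z'$ and $Y$. This group acts on germs at $0$ by $\sigma(k)f(z)=\tau(k)f(k^{-1}z)$.

For $w\in D'$ we have $\pi(g_w)^{-1}=h(w,w)^{\lambda/2}T_w$ and $\hat\pi(g_w)^{-1}=h(w,w)^{\lambda/2}\hat T_w$, where
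$$T_wf(z)=M_w(z)f(g_wz),\qquad \hat T_wF(x,y)=M_w(x)F(g_w(x,y)),$$
$$M_w(z)=h(z,-w)^{-\lambda}\,\tau\big(B(z,-w)b_w^{-1}\big).$$

Let $[f]_k$ denote the homogeneous Taylor term of total degree $k$ at $0$. Put $EF(y)=F(0,y)$. Let $P_kf$ be the orthogonal projection of $[f]_k$ onto $\mathcal W_k$ in the unweighted space $L^2(D,V)$. Both $E$ and $P_k$ commute with $\sigma(K'_{\mathbb C})$.

**Lemma 5.** The domain $\mathcal N$ is bounded, $G'$-invariant and balanced, and $\theta\mathcal N\Subset\mathcal N$ for $|\theta|<1$. For $\phi\in\mathcal W_k$ and $F\in\mathcal P_k$,
$$\|\phi\|_{\mathcal N}=\|\phi\|_D,\qquad\|EF\|_D\le\|F\|_{\mathcal N}.$$

*Proof.* Invariance follows from that of $k_D$. Note that $G'$ contains the rotations $z\mapsto e^{it}z$.

A point $(x,y)\in Z'\times Y$ lies in $\mathcal N$ exactly when there is a holomorphic map $u$ from the unit disc into a compact subset of $D$ with $u(0)=x$ and $qu'(0)=y$. Cauchy's inequality gives $u'(0)\in D$. So every fibre of $\mathcal N$ is contained in the fibre over $0$, which is $qD$. This proves boundedness and both norm statements.

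Since $D$ is a norm ball, $\theta u(\zeta)+x_1+\zeta y_1$ is again such a map when $(x_1,y_1)\in Z'\times Y$ and $|x_1|+|y_1|<1-|\theta|$. Hence $\mathcal N$ contains a uniform neighbourhood of $\theta\mathcal N$. ∎

We write $A\lesssim_kA'$ if $A\le C(1+k)^NA'$, where $C,N$ are independent of $k$, of $w\in D'$ and of the functions involved, and are uniform for $\lambda$ in compact subsets of $\mathbb C^s$.

**Lemma 6.** For bounded holomorphic $f$ and $F$, and $0<\theta<1$,
$$\|T_wf\|_{\theta D}\le C(1-\theta)^{-N}\|f\|_D,\qquad\|\hat T_wF\|_{\theta\mathcal N}\le C(1-\theta)^{-N}\|F\|_{\mathcal N},$$
with the same uniformity. Consequently
$$\|[T_wf]_k\|_D\lesssim_k\|f\|_D,\qquad\|[\hat T_wF]_k\|_{\mathcal N}\lesssim_k\|F\|_{\mathcal N}.$$

*Proof.* The operator $\tau(b_w)^{-1}$ is positive and its square is a polynomial in $(w,\bar w)$. So it is bounded.

The polynomial $t\mapsto h_i(tz,w)$ has bounded degree, equals $1$ at $0$, and has no zero in $|t|<1/|z|$. Thus $h_i(z,w)=\prod_l(1-c_l)$ with $|c_l|\le|z|$, and $|\log h_i(z,w)|\le-C\log(1-|z|)$.

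Therefore $\|M_w(z)\|\le C(1-|z|)^{-N}$, which gives the first two bounds. The others follow from Cauchy's inequality on a balanced domain, with $\theta=1-1/(k+2)$. ∎

### The reproducing formula

Choose a Cartan subalgebra of $\mathfrak k'$ and a positive system for $\mathfrak g'_{\mathbb C}$ containing the roots of $Z'$. Let $\rho'$ be half the sum of the positive roots. For a $K'$-irreducible $W\subset\mathcal W_k$, let $\omega_W(\lambda)$ be the highest weight of $W$ twisted by the character $j_\lambda(\cdot,0)^{-1}$. Put
$$d_W(\lambda)=\prod_{\beta\text{ root of }Z'}\langle-\omega_W(\lambda)-\rho',\beta^\vee\rangle .$$
Let $\mathbf d$ be the operator on $\bigoplus_k\mathcal W_k$ that acts on each $W$ by $d_W(\lambda)$. It depends polynomially on $\lambda$.

We use Harish-Chandra's formal degree formula [HC; Ne, Chapter XII] in the following form. There is a normalization of the invariant measure $d\mu=c\prod_jh'_j(w,w)^{-p'_j}dw$, independent of $W$ and $\lambda$, with this property. For real $\lambda\in\mathcal U$, the Hilbert space of $F\in\mathcal O(D',W)$ with
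$$\int_{D'}\|\sigma(b_w)^{-1}F(w)\|^2\,h(w,w)^\lambda\, d\mu(w)<\infty$$
has reproducing kernel $d_W(\lambda)h(x,w)^{-\lambda}\sigma(B(x,w))$. The space contains all polynomials, because $\sigma(B(w,w))^{-1}|_W$ is a polynomial and $h^\lambda d\mu$ is finite.

The reproducing property says that, for every $V$-valued polynomial $F(x,y)$,
$$F=\int_{D'}\hat\pi(g_w)\,\mathbf dE\,\hat\pi(g_w)^{-1}F\;d\mu(w).\tag{4}$$
By Lemma 6 the integral converges locally uniformly for complex $\lambda\in\mathcal U$. So (4) holds there by the identity theorem.

We also need the estimate
$$\|\mathbf dP_kf\|_D\lesssim_k\|f\|_D\qquad(f\in\mathcal P_k).\tag{5}$$
The weights of $\mathcal W_k$ are $O(k+1)$, and distinct isotypic components are orthogonal in $L^2(D,V)$. Hence $\mathbf dP_k$ has $L^2$ operator norm $\lesssim_k1$. Moreover $\|\phi\|_D\lesssim_k\|\phi\|_{L^2}$ for $\phi\in\mathcal P_k$. To see this, take $\theta=1-1/(k+2)$, use $\|\phi\|_D=\theta^{-k}\|\phi\|_{\theta D}$, and apply the mean value property on $z+(1-\theta)D$ for $z\in\theta D$. This proves (5).

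## 4. Two averaging formulas

In this section $\lambda\in\mathcal U$. For bounded $f\in\mathcal O(D,V)$ and polynomial $F$, define
$$R_kf=\int_{D'}\hat\pi(g_w)\,\mathbf dP_k\,\pi(g_w)^{-1}f\,d\mu(w),\qquad\Psi F=\int_{D'}\pi(g_w)\,\mathbf dE\,\hat\pi(g_w)^{-1}F\,d\mu(w).\tag{6}$$
By Lemma 6 these converge in $\mathcal O(D',\mathcal W_k)$ and $\mathcal O(D,V)$, respectively. With $\mathbf d$ acting in the variable $y$, the second formula reads
$$\Psi F(z)=\int_{D'}\frac{h(w,w)^\lambda}{h(z,w)^\lambda}\,\tau\big(B(z,w)B(w,w)^{-1}\big)\,(\mathbf dF)\big(w,B(w,w)\,q(z^w)\big)\,d\mu(w).\tag{7}$$

**Proposition 7.**

1. $R_k$ extends to an equivariant differential operator on $\mathcal O(D,V)$. It has constant coefficients and is homogeneous of order $k$.
2. $R_kf=\operatorname{gr}_kf$ whenever $f$ vanishes to order at least $k$ on $D'$.
3. $R=\sum_kR_k$ is a unipotent automorphism of each $\mathcal P_m$, with inverse $\Psi$.
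4. Continuity, equivariance and property 2 characterize $R_k$.
5. Suppose $\Psi':\mathcal O(D',\mathcal W_k)\to\mathcal O(D,V)$ is continuous and equivariant, and each $\Psi'F$ vanishes to order at least $k$ on $D'$ with $\operatorname{gr}_k\Psi'F=F$. Then $\Psi'=\Psi$ on polynomials.

*Proof.* (1) The group preserves bounded functions. The expression $\hat\pi(g)\mathbf dP_k\pi(g)^{-1}f$ depends only on $g\cdot0$, and $\mu$ is invariant. Thus $R_k$ is equivariant.

In particular, $R_k$ commutes with the substitutions $z\mapsto e^{it}z$. Averaging over $t$, and using Fubini's theorem, gives $R_kf(0,y)=R_k[f]_k(0,y)$. By equivariance, $R_kf(x,\cdot)$ is then a linear function of the $k$-jet of $f$ at $x$, with coefficients continuous in $x$. Since polynomials are dense, $R_k$ extends continuously and equivariantly to $\mathcal O(D,V)$.

It follows that $R_k$ commutes with $\mathfrak g'_{\mathbb C}$, and so with the derivatives $\partial_a$ for $a\in Z'$. Hence
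$$R_kf(x,y)=R_k[f(x+\cdot)]_k(0,y).\tag{8}$$

(2) By (8) we may assume that $f$ is a polynomial. Put $F=\operatorname{gr}_kf$. By the chain rule, $\pi(g)f$ vanishes to order at least $k$ and $\operatorname{gr}_k\pi(g)f=\hat\pi(g)F$. Thus $P_k\pi(g)f=E\hat\pi(g)F$, and (4) gives $R_kf=F$.

By induction we also get
$$f\text{ vanishes to order at least }k\text{ on }D'\iff R_jf=0\text{ for all }j<k.\tag{9}$$

(3) By (1) and (2), $R$ preserves $\mathcal P_m$ and is unipotent for the filtration by order of vanishing. Also $R\phi=\phi$ for $\phi\in\mathcal W_j$. Apply $R_k$ under the integral defining $\Psi F$. By equivariance and (4), the result is the part of $F$ of degree $k$ in $y$. So all $R_k$ annihilate $\Psi F-R^{-1}F$, and this difference is zero by (9).

(4) Let $R_k'$ be another such map, and let $\phi\in\mathcal W_j$. Then $R_k'\phi$ is annihilated by all $\partial_a$ and has total degree $j$. So it is zero if $j\neq k$, and it equals $\phi$ if $j=k$. The computation in (3) now gives $R_k'\Psi=R_k\Psi$. Hence $R_k'=R_k$ on polynomials, and so everywhere.

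(5) For $\phi\in\mathcal W_k$, the function $\Psi'\phi$ is homogeneous of degree $k$ and vanishes to order at least $k$ on $D'$. So $\Psi'\phi=\phi$. Now apply $\Psi'$ to (4). ∎

## 5. Polynomial bounds for all parameters

For $f,F\in\mathcal P_m$, $w\in D'$ and arbitrary $\lambda\in\mathbb C^s$, define elements of $\mathcal P_m$ by
$$I_\lambda f(w)=\sum_{k\le m}\big[\hat T_{-w}\,\mathbf dP_kT_wf\big]_m,\qquad J_\lambda F(w)=\sum_{k\le m}\big[T_{-w}\,\mathbf dE[\hat T_wF]_k\big]_m .$$
Since $R$ and $\Psi$ preserve $\mathcal P_m$, formula (6) gives, for $\lambda\in\mathcal U$,
$$R_\lambda f=\int_{D'}I_\lambda f(w)\,h(w,w)^\lambda d\mu(w),\qquad\Psi_\lambda F=\int_{D'}J_\lambda F(w)\,h(w,w)^\lambda d\mu(w).\tag{10}$$

**Lemma 8.** Both $I_\lambda f(w)$ and $J_\lambda F(w)$ are polynomials in $(\lambda,w,\bar w)$, of degree at most $C(1+m)$ in $(w,\bar w)$. Moreover,
$$\|I_\lambda f(w)\|_{\mathcal N}\lesssim_m\|f\|_D,\qquad\|J_\lambda F(w)\|_D\lesssim_m\|F\|_{\mathcal N}.$$

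*Proof.* To obtain the bounds, apply Lemma 6, then (5) and Lemma 5, then Lemma 6 again. Lemma 5 allows the passage between $D$ and $\mathcal N$ at the middle step, where the function lies in $\mathcal W_k$.

For polynomiality we must remove the square roots $b_w$. On $\mathcal W_k$ we have $T_{-w}=U_w\sigma(b_w)^{-1}$ and $\hat T_{-w}=\hat U_w\sigma(b_w)^{-1}$, where
$$U_w\phi(z)=h(z,w)^{-\lambda}\tau(B(z,w))\,\phi(z^w),$$
$$\hat U_w\phi(x,y)=h(x,w)^{-\lambda}\tau(B(x,w))\,\phi(B(x,w)^{-1}y).$$
Commute $\sigma(b_w)^{-1}$ past $\mathbf d$ and $P_k$. By (3),
$$\sigma(b_w)^{-1}T_wf(z)=h(z,-\tilde w)^{-\lambda}\,\tau(B(z,-\tilde w))\,\tau(B(w,w))^{-1}f\big(w+B(w,w)z^{-\tilde w}\big),$$
$$\sigma(b_w)^{-1}E\hat T_wF(y)=\tau(B(w,w))^{-1}F(w,B(w,w)y).$$

The expressions $\tilde w$, $B(w,w)|_Z$ and $\tau(B(w,w))^{-1}$ are polynomials of fixed degree. The Taylor coefficients of order $l$ in $z$ of
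$$h(z,w)^{-\lambda},\qquad\tau(B(z,w)),\qquad B(z,w)^{-1},\qquad z^w$$
are polynomials in $(\lambda,\bar w)$ of degree at most $l$ in $\bar w$. This follows from $B(tz,w)=B(z,\bar tw)$ and $(tz)^w=tz^{\bar tw}$. Since $f$ and $F$ have degree $m$, and only Taylor coefficients of order at most $m$ occur, the assertion follows. ∎

Let $r_j$ be the rank of the $j$-th simple factor of $Z'$, and $a_j$ the dimension of its off-diagonal Peirce spaces. Put
$$\gamma(\lambda)=\prod_j\prod_{l=0}^{r_j-1}\Gamma\big(\nu_j(\lambda)-p_j'+1+la_j/2\big).$$

**Lemma 9.** Let $\Phi(w,\bar w)$ be a polynomial on $Z'$ with values in a finite-dimensional normed space. Then
$$L_\lambda\Phi=\gamma(\lambda)^{-1}\int_{D'}\Phi\,h^\lambda\, d\mu$$
extends to an entire function of $\lambda$, and $\|L_\lambda\Phi\|\lesssim_{\deg\Phi}\sup_{D'}\|\Phi\|$. The constants do not depend on the normed space.

*Proof.* By Hahn–Banach we may take $\Phi$ scalar. Treating the $\nu_j$ as independent variables and integrating over one factor at a time, we may take $Z'$ simple. Write $H=h'(w,w)$ and $t=\nu-p'$.

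The Faraut–Korányi formula [FK] states the following. For holomorphic polynomials $u,v$, with $u$ in the irreducible component of signature $(m_1,\dots,m_r)$,
$$\gamma^{-1}\int_{D'}u\bar v\,H^t\,dw=\text{const}\cdot\frac{\langle u,v\rangle_{\rm Fischer}}{\prod_{l=1}^r\Gamma(\nu+m_l-(l-1)a/2)} .$$
This proves that $L_\lambda\Phi$ is entire.

By Bernstein's theorem [B], there are a nonzero polynomial $\beta(t)$ and a differential operator $\mathcal L(t)$, with coefficients polynomial in $(t,w,\bar w)$, such that $\mathcal L(t)H^{t+1}=\beta(t)H^t$. Since $H>0$ in $D'$ and $H=0$ on $\partial D'$, integration by parts produces no boundary terms when $\operatorname{Re}t$ is large. Iterating $M$ times gives the meromorphic identity
$$\prod_{l=0}^{M-1}\beta(t+l)\int_{D'}\Phi H^t\,dw=\int_{D'}\big(\mathcal L(t+M-1)^{\top}\cdots\mathcal L(t)^{\top}\Phi\big)H^{t+M}\,dw,$$
where $\top$ denotes the formal transpose.

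Markov's inequality on a bounded convex domain [W] states that $\|\partial\Phi\|_{D'}\le C(\deg\Phi)^2\|\Phi\|_{D'}$ for each coordinate derivative $\partial$.

Given a compact set of values of $t$, surround it by a circle avoiding the zeros of all $\beta(t+l)$, $l\in\mathbb N$. Choose $M$ so that $\operatorname{Re}(t+M)>0$ on this circle. The identity above and a fixed number of applications of Markov's inequality give the bound on the circle. The maximum principle gives it inside. ∎

## 6. Proof of Theorem 1

By (10) and Lemmas 8 and 9, the operators $R_\lambda/\gamma(\lambda)$ and $\Psi_\lambda/\gamma(\lambda)$ on $\mathcal P_m$ are entire in $\lambda$, and
$$\Big\|\frac{R_\lambda f}{\gamma(\lambda)}\Big\|_{\mathcal N}\lesssim_m\|f\|_D,\qquad\Big\|\frac{\Psi_\lambda F}{\gamma(\lambda)}\Big\|_D\lesssim_m\|F\|_{\mathcal N}\qquad(f,F\in\mathcal P_m).\tag{11}$$

**(a)** Existence and uniqueness were proved in Proposition 7. Formula (8) continues $R_{\lambda,k}$ meromorphically. Its polar set is either empty or a hypersurface contained in the polar set of $\gamma$, so it is a union of hyperplanes of the stated form.

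This family of hyperplanes is locally finite, so $\mathbb C^s\setminus\Sigma$ is open and connected. Equivariance, the normalization, (9) and unipotence persist there by analytic continuation.

**(b)** On $\mathcal P_m$ we have $\det R_\lambda=1$. Hence $\Psi_\lambda=R_\lambda^{-1}$ is also holomorphic off $\Sigma$.

Given $\lambda\notin\Sigma$, choose a small closed disc $\{\lambda+t\mathbf 1:|t|\le\varepsilon\}$ that misses $\Sigma$ and whose boundary misses the poles of $\gamma$. By (11) and the maximum principle, $R_\lambda$ and $\Psi_\lambda$ have polynomially bounded norms on $\mathcal P_m$. The same $\varepsilon$ works for nearby $\lambda$. This proves (1).

For $U=D$ or $U=\mathcal N$, Lemma 5 and Cauchy's inequalities show that $\mathcal O(U,V)$ is the space of series $\sum f_m$, with $f_m\in\mathcal P_m$, such that
$$\sum_m\theta^m\|f_m\|_U<\infty\qquad\text{for all }0<\theta<1.$$
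These sums define its topology. Polynomial factors in $m$ are absorbed by increasing $\theta$. Thus $R_\lambda$ and $\Psi_\lambda$ extend to mutually inverse continuous maps. They depend holomorphically on $\lambda\notin\Sigma$ and are equicontinuous for $\lambda$ in compact sets.

By density of polynomials, the part of $R_\lambda f$ of degree $k$ in $y$ is $R_{\lambda,k}f$. In particular, $R_\lambda$ is equivariant.

**(c)** Expand $F=R_\lambda f=\sum_kF_k$ by degree in $y$. For compact $L\subset\mathcal N$, there is $c>1$ such that
$$L'=\{(x,ty):(x,y)\in L,\ |t|\le c\}$$
is compact in $\mathcal N$. Then $\|F_k\|_L\le c^{-k}\|F\|_{L'}$. Apply the continuous map $\Psi_\lambda$.

**(d)** Since $R_{\lambda,k}$ is a differential operator, it is defined and equivariant on $\mathcal O(D_r,V)$. Let $f$ lie in this space, let $0<r'<r$, and let $x$ range over a compact subset of $D'$. The functions $\pi(g_x)^{-1}f$ are uniformly bounded on $r'D$, so
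$$\|[\pi(g_x)^{-1}f]_k\|_D\le C\,r'^{-k}.$$
By (8) at the origin, (1) and equivariance,
$$|R_{\lambda,k}f(x,y)|\le C(1+k)^N(|y|_x/r')^k,$$
where $C$ is controlled by the supremum of $f$ on a compact set. So $R_\lambda$ maps continuously into $\mathcal O(\mathcal N_r,V)$. It is injective by (9), since $D_r$ is connected.

Conversely, let $F=\sum F_k\in\mathcal O(\mathcal N_r,V)$. Then $F(x,ry)\in\mathcal O(\mathcal N,V)$, so the sequence $r^k\Psi_\lambda F_k$ is bounded in $\mathcal O(D,V)$. Fix $x\in D'$. By (9), $\pi(g_x)^{-1}\Psi_\lambda F_k$ vanishes to order at least $k$ at $0$. The Schwarz lemma gives
$$\big|\pi(g_x)^{-1}\Psi_\lambda F_k(z)\big|\le C_{x,\theta}\Big(\frac{|z|}{\theta r}\Big)^k\qquad(|z|\le\theta<1).$$
Since $\theta$ can be taken arbitrarily close to $1$, the series $\sum_k\Psi_\lambda F_k$ converges locally uniformly on each $g_x(rD)$. These sets cover $D_r$, and the sum has transform $F$. The open mapping theorem finishes the proof.

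**(e)** For small $\varepsilon>0$, the points $\lambda+t\mathbf 1$ with $0<|t|\le\varepsilon$ lie outside $\Sigma$. By equicontinuity, the series in (c) converges uniformly on $|t|=\varepsilon$. Average it over that circle. ∎

**Remark.** The series in (c) can be refined to a sum over irreducible $K'$-types, as in [KP20, Theorem 4.4]. Each $\mathcal W_k$ is an orthogonal sum of polynomially many irreducibles. The projections onto them commute with $K'_{\mathbb C}$ and have polynomially bounded norms, by the proof of (5). So the refined series still converges absolutely.

## 7. Proofs of Theorems 2 and 3

The normal bundle, the Kobayashi metric and $\operatorname{gr}_k$ are intrinsic. Thus Theorem 1 and the uniqueness statements of Proposition 7 can be transported to any realization of $D$. We take $\tau$ trivial.

We use one elementary consequence of Cauchy's inequalities. Suppose $c_\ell\ne0$ and $|c_\ell|^{1/\ell}\to c\in(0,\infty)$, and let $\varrho>0$ be continuous. Then $\sum g_\ell(x)u^\ell\mapsto\sum c_\ell g_\ell(x)t^\ell$ is an isomorphism
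$$\mathcal O(\{|u|<\varrho(x)\})\to\mathcal O(\{|t|<\varrho(x)/c\}).\tag{12}$$

**Proof of Theorem 2.** Let $D=\Delta\times\Delta$, let $D'$ be the diagonal, and use the normal coordinate $u=d\zeta_1-d\zeta_2$.

For $\Delta=\Pi$ and $\lambda',\lambda''>1$, the operator $\mathcal{RC}_\ell$ is equivariant. So is the holographic operator
$$g\mapsto(\zeta_1-\zeta_2)^\ell\int_0^1g(\eta\zeta_1+(1-\eta)\zeta_2)\,\eta^{\lambda'+\ell-1}(1-\eta)^{\lambda''+\ell-1}d\eta,$$
by [KP20, Theorem 2.2]. Both therefore intertwine the actions of $\mathfrak{sl}_2(\mathbb C)$ on polynomials. By Runge's theorem they are equivariant for every disc or half-plane $\Delta$.

Vandermonde's identity gives
$$\mathcal{RC}_\ell\big((\zeta_1-\zeta_2)^\ell\varphi\big)(z)=(\Lambda+\ell-1)_\ell\,\varphi(z,z).\tag{13}$$
By Proposition 7(4),
$$R_{\lambda,\ell}f=\frac{u^\ell\,\mathcal{RC}_\ell f}{(\Lambda+\ell-1)_\ell}.$$
Hence $\Sigma\subset\{\Lambda\in-\mathbb N\}$. By Proposition 7(5), $\Psi_\lambda(gu^\ell)$ is the holographic operator above divided by $\Gamma(\lambda'+\ell)\Gamma(\lambda''+\ell)/\Gamma(\Lambda+2\ell)$. Thus $\Psi_\lambda R_{\lambda,\ell}=S_\ell$, first for $\lambda',\lambda''>1$ and then for all $\Lambda\notin-\mathbb N$ by continuation. Theorem 1(c) gives the inversion formula.

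On $\Pi\times\Pi$, the Kobayashi metric at $(z,z)$ is $\max(|v_1|,|v_2|)/(2\operatorname{Im}z)$. So $\mathcal N=\{|u|<4\operatorname{Im}z\}$. Since $|(\Lambda+\ell-1)_\ell/\ell!|^{1/\ell}\to4$, Theorem 1(b) and (12) give the image.

If $\Lambda\in-\mathbb N$, put $m=1-\Lambda$. On homogeneous polynomials of degree $m$, the transform is a square matrix of size $m+1$. In the basis $(\zeta_1-\zeta_2)^j\zeta_2^{m-j}$ it is triangular by (13). Its last diagonal entry is $(0)_m=0$, so it has a kernel. ∎

**Proof of Theorem 3.** Let $D=\mathcal T_n$, $D'=\{\zeta_n=0\}$ and $u=d\zeta_n$. The operator $\mathcal J_\ell$ is equivariant [KP16, Theorem 6.3], and
$$\mathcal J_\ell(\zeta_n^\ell\varphi)=2^\ell(\alpha)_\ell\,\varphi|_{\zeta_n=0}.$$
Thus $R_{\lambda,\ell}f=u^\ell\mathcal J_\ell f/(2^\ell(\alpha)_\ell)$ and $\Sigma\subset\{\alpha\in-\mathbb N\}$. The same triangularity argument proves noninjectivity for $\alpha\in-\mathbb N$.

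The reflection $\zeta_n\mapsto-\zeta_n$ shows that the minimum defining $|u|_{\zeta'}$ is attained at the vector $ue_n$. The $(\zeta_1,\zeta_n)$-slice is a holomorphic retract of $\mathcal T_n$, and equals $\Pi\times\Pi$ in the coordinates $\zeta_1\pm\zeta_n$. So $|u|_{ie_1}=|u|/2$. Translations, Lorentz transformations and dilations now give
$$\mathcal N=\{|u|^2<4Q'(\operatorname{Im}\zeta')\}.$$
Since $|2^\ell(\alpha)_\ell/\ell!|^{1/\ell}\to2$, Theorem 1(b) and (12) give the image.

Finally, recall Gegenbauer's expansion
$$e^{ab}=\sum_\ell\frac{(a/2)^\ell}{(\alpha)_\ell}\,{}_0F_1(\alpha+\ell+1;a^2/4)\,C_\ell^\alpha(b).$$
Substitute formally $a=\zeta_n\sqrt\Box$ and $b=\partial_n/\sqrt\Box$, with derivatives evaluated at $\zeta_n=0$. Only nonnegative integer powers of $\Box$ occur. It follows that the Taylor series in $\zeta_n$ of any function is the sum over $\ell$ of its series (2). Apply this to $f_\ell=\Psi_\lambda R_{\lambda,\ell}f$, which satisfies $\mathcal J_jf_\ell=\delta_{j\ell}\mathcal J_\ell f$. Theorem 1(c) completes the proof. ∎

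## 8. Proof of Theorem 4

Sufficiency follows by restricting $f$ and applying Theorem 2.

Suppose that $\zeta_1,\zeta_2$ lie in no common disc in $\Omega$. Since $S_\ell$ commutes with affine substitutions, we may assume $(\zeta_1,\zeta_2)=(1,0)$. Suppose, for a contradiction, that the series converges there for every $f$. By Banach–Steinhaus there are a constant $C$ and a compact convex set $L$, with $[0,1]\subset L\subset\Omega$, such that
$$|S_\ell f(1,0)|\le C\|f\|_{L\times L}\qquad\text{for all }\ell\text{ and }f.$$
By Runge's theorem, this bound also holds for
$$f(\zeta_1,\zeta_2)=(1-\zeta_1/a_1)^{-\lambda'}(1-\zeta_2/a_2)^{-\lambda''},\qquad a_1,a_2\notin L.$$
We choose $a_1,a_2$ so that it fails.

**Choice of $a_1,a_2$.** The map $a\mapsto A=1-1/a$ sends $\hat{\mathbb C}\setminus[0,1]$ onto $\mathbb C\setminus(-\infty,0]$. Let $X$ be the image of $\hat{\mathbb C}\setminus\Omega$. It is compact and contains $1$.

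Suppose the principal arguments on $X$ had oscillation less than $\pi$. Then $X$ would lie in an open half-plane with $0$ on its boundary, and hence in the interior of a closed disc not containing $0$. The preimage of the exterior of that disc would be a disc in $\Omega$ containing $0$ and $1$. This is excluded, so the oscillation is at least $\pi$.

The image of $\hat{\mathbb C}\setminus L$ is a neighbourhood of $X$. We can therefore choose $a_1,a_2\notin L$ with $\arg A_1-\arg A_2>\pi$. Write the principal logarithms as $\log A_1=u+v$ and $\log A_2=u-v$. Then $\pi/2<\operatorname{Im}v<\pi$.

**Computation of the terms.** Direct differentiation gives
$$\mathcal{RC}_\ell f(z)=\frac{(\lambda')_\ell(\lambda'')_\ell}{\ell!}\Big(\frac1{a_1-z}-\frac1{a_2-z}\Big)^\ell f(z,z).$$
For large $\ell$, the substitution $\xi=(1-\eta)/\eta$ yields
$$S_\ell f(1,0)=c_\ell\int_0^\infty\Big(\frac{(A_2-A_1)\xi}{(\xi+A_1)(\xi+A_2)}\Big)^\ell\frac{\xi^{\lambda''-1}\,d\xi}{(\xi+A_1)^{\lambda'}(\xi+A_2)^{\lambda''}},$$
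where
$$c_\ell=\frac{(\Lambda+2\ell-1)\Gamma(\Lambda+\ell-1)}{\ell!\,\Gamma(\lambda')\Gamma(\lambda'')},\qquad|c_\ell|^{1/\ell}\to1.$$

The integrand continues holomorphically to the sector $\arg A_1-\pi<\arg\xi<\arg A_2+\pi$. For large $\ell$ we may rotate the contour to its bisector $\xi=e^{u+\theta}$, $\theta\in\mathbb R$. This gives
$$S_\ell f(1,0)=c_\ell\big(-\tanh(v/2)\big)^\ell m_\ell,\qquad m_\ell=\int_{\mathbb R}\frac{\varphi(\theta)\,d\theta}{\big(1+c\sinh^2(\theta/2)\big)^\ell},\qquad c=\cosh^{-2}(v/2).$$
Here $\varphi$ is continuous, nowhere zero, independent of $\ell$, and of at most exponential growth.

Since $\operatorname{Re}\cosh(v/2)>0$, we have $c\notin(-\infty,0]$. So there is $\delta>0$ with $|\varepsilon+cx|\ge\delta(\varepsilon+x)$ for all $\varepsilon,x\ge0$. Also
$$|\tanh(v/2)|^2=\frac{\cosh\operatorname{Re}v-\cos\operatorname{Im}v}{\cosh\operatorname{Re}v+\cos\operatorname{Im}v}>1 .$$

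**Growth of the terms.** Choose $\ell_0$ large enough that $\psi=(1+c\sinh^2(\theta/2))^{-\ell_0}\varphi$ is bounded. For small $t$,
$$\sum_{j\ge0}m_{\ell_0+1+j}\,t^j=\int_{\mathbb R}\frac{\psi(\theta)\,d\theta}{1-t+c\sinh^2(\theta/2)}.$$
The right side is analytic near $[0,1)$. Substituting $\theta=\sqrt{1-t}\,\theta'$ and using dominated convergence, we see that it is asymptotic to $2\pi\psi(0)/\sqrt{c(1-t)}$ as $t\uparrow1$. So the power series has radius of convergence at most $1$. Therefore
$$\limsup_\ell|S_\ell f(1,0)|^{1/\ell}\ge|\tanh(v/2)|>1,$$
which contradicts the boundedness of $S_\ell f(1,0)$. ∎
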